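\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Me}{\mathcal M_{\mathrm{erg}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Ws}{W^s_{\mathrm{loc}}}
\newcommand{\Wu}{W^u_{\mathrm{loc}}}
\newcommand{\va}{\vec\alpha}
\newcommand{\vb}{\vec\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
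\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Entropy spectrum of Lyapunov exponents without typicality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37H15, 37C45}
\keywords{Lyapunov exponents, multifractal formalism, topological entropy, holonomies}

\begin{abstract}
We determine the topological entropy of every level set of the vector of Lyapunov exponents, for every $GL(d,\R)$ cocycle with holonomies over a transitive subshift of finite type. This covers all one-step and all fiber-bunched cocycles. The entropy spectrum satisfies a variational principle over ergodic measures, and it is the maximum of at most $d!$ Legendre transforms of pressure functions. The number $d!$ is optimal, and both conclusions fail for general H\"older cocycles.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sigma,T)$ be a topologically transitive two-sided subshift of finite type, and let $\Me$ be the set of its ergodic probability measures. Given a continuous function $f:\Sigma\to\R^d$, one can sort the points of $\Sigma$ by the limit of their Birkhoff averages. The topological entropy of the resulting level sets, in the sense of Bowen \cite{Bow}, is the Legendre transform of the pressure; see \cite{FFW,FH}. This paper concerns the non-commutative version of that fact.

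A \emph{matrix cocycle} is a continuous map $\A:\Sigma\to GL(d,\R)$, with products $\A^n(x)=\A(T^{n-1}x)\cdots\A(x)$. It is \emph{one-step} if $\A(x)$ depends only on $x_0$. Write $\sigma_1\ge\dots\ge\sigma_d$ for the singular values. The \emph{level set} of $\va\in\R^d$ is
\[
E(\va)=\Big\{x\in\Sigma:\ \lim_{n\to\infty}\frac1n\log\sigma_i(\A^n(x))=\alpha_i\ \text{ for } i=1,\dots,d\Big\},
\]
and the \emph{Lyapunov spectrum} is $\vec L=\{\va:E(\va)\neq\emptyset\}$. Each $\mu\in\Me$ gives full measure to one level set $E(\vec\chi(\mu))$, and $\vec\chi(\mu)$ is called its Lyapunov vector.

Let $\LL_n$ be the set of admissible words of length $n$. For $I\in\LL_n$ and $q\in\R^d$ put $q_{d+1}=0$ and
\[
\|\A^{\wedge k}(I)\|=\max_{x\in[I]}\|\A^n(x)^{\wedge k}\|,\qquad
\psi^q(I)=\prod_{k=1}^d\|\A^{\wedge k}(I)\|^{q_k-q_{k+1}} .
\]
For a one-step cocycle, $\psi^q$ is the generalized singular value function $\sigma_1^{q_1}\cdots\sigma_d^{q_d}$. Its pressure is
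\[
P(\log\psi^q(\A))=\limsup_{n\to\infty}\frac1n\log\sum_{I\in\LL_n}\psi^q(I).
\]

The entropy spectrum of the top exponent was found by Feng \cite{Fe} for irreducible one-step cocycles. The whole vector of exponents was treated under almost additivity in \cite{BG,FH}, and for classes of planar one-step cocycles in \cite{DGR,BJKR}. In arbitrary dimension, Mohammadpour \cite{M1} proved that
\begin{equation}\label{eq:old}
\htop(E(\va))=\inf_{q\in\R^d}\big\{P(\log\psi^q(\A))-\langle q,\va\rangle\big\}
\end{equation}
when $\A$ is one-step and typical in the sense of Bonatti and Viana \cite{BV}, and $\va$ lies in the interior of $\vec L$. He added a restricted variational principle in \cite{M2}. Mohammadpour and Varandas \cite{MV} extended both results to typical fiber-bunched cocycles, again at interior points, and obtained ergodic measures in the variational principle. For the related Hausdorff spectrum of self-affine systems see \cite{BM}.

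For typical cocycles $\vec L$ is closed and convex \cite{Park}. In general convexity cannot be expected. Breuillard and Sert \cite{BS} showed that the joint spectrum of an irreducible set of matrices is a folded convex body, and they left the case without complete reducibility aside.

We remove typicality, without putting any irreducibility in its place, and we treat every $\va$. Our only assumption is that $\A$ \emph{has holonomies} (Definition \ref{def:hol}). This holds for all locally constant cocycles and all fiber-bunched H\"older cocycles. We use the conventions $\htop(\emptyset)=\sup\emptyset=-\infty$.

\begin{thmA}
Let $\A:\Sigma\to GL(d,\R)$ be a cocycle with holonomies. There are convex functions $P_1,\dots,P_r:\R^d\to\R$, with $r\le d!$, such that for every $\va\in\R^d$
\begin{align*}
\htop(E(\va))&=\max_{1\le j\le r}\ \inf_{q\in\R^d}\big\{P_j(q)-\langle q,\va\rangle\big\}\\
&=\lim_{\eps\to0}\ \sup\big\{h_\mu(T):\mu\in\Me,\ \|\vec\chi(\mu)-\va\|\le\eps\big\}.
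\end{align*}
In particular, $\vec L$ is the closure of $\vec\chi(\Me)$ and is a union of at most $d!$ compact convex sets. For every $d$ the number $d!$ is optimal, even among one-step cocycles.
\end{thmA}

The functions $P_j$ are pressures of $\psi^q$ with a penalty:
\begin{equation}\label{eq:Pj}
P_j(q)=\inf_{t\ge0}\ \limsup_{n\to\infty}\frac1n\log\sum_{I\in\LL_n}\psi^q(I)
\bigg(\frac{N_j(I)}{\prod_{k<d}\|\A^{\wedge k}(I)\|}\bigg)^{t}.
\end{equation}
Here $N_j$ is the norm of $\A^{\wedge1}\otimes\dots\otimes\A^{\wedge(d-1)}$ on a quotient of two invariant subbundles, constructed in Section \ref{sec:qm}.

We call $\A$ \emph{simultaneously quasi-multiplicative} if there are $c,R>0$ such that any admissible words $I,J$ can be joined into an admissible word $IKJ$, with $|K|\le R$ and
\[
\|\A^{\wedge k}(IKJ)\|\ge c\,\|\A^{\wedge k}(I)\|\,\|\A^{\wedge k}(J)\|\qquad(1\le k<d).
\]
Typical cocycles have this property \cite[Theorem 4.1]{Park}; see also \cite[Section 3]{M1}. In this case one pressure suffices, and the formula of \cite{M1,MV} extends to the boundary of $\vec L$.

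\begin{thmB}
If $\A$ has holonomies and is simultaneously quasi-multiplicative, then \eqref{eq:old} holds for every $\va\in\R^d$.
\end{thmB}

The limit in $\eps$ cannot be dropped from Theorem A (Example \ref{ex:exact}), but it is not needed at most points.

\begin{thmC}
Let $\A$ be a cocycle with holonomies. There is a relatively open and dense set $\Omega\subset\vec L$ such that
\[
\htop(E(\va))=\sup\{h_\mu(T):\mu\in\Me,\ \vec\chi(\mu)=\va\}\qquad\text{for all }\va\in\Omega .
\]
Under the hypotheses of Theorem B, one can take for $\Omega$ the relative interior of $\vec L$.
\end{thmC}

One may ask whether Theorem A holds for all H\"older cocycles. It does not.

\begin{thmD}
For every nonempty countable set $Q\subset[\frac14,\frac12]$ there is a H\"older $SL(2,\R)$ cocycle over the full shift on four symbols such that
\[
\vec L=\{(\gamma,-\gamma):\gamma\in Q\cup\{0,1\}\},
\]
and each $(\gamma,-\gamma)$ with $\gamma\in Q$ is the Lyapunov vector of an ergodic measure of entropy $\log2$. If $Q$ is dense in $[\frac14,\frac12]$, then both formulas of Theorem A fail, the first one for every finite $r$.
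\end{thmD}

The main step is to show that the norm of any cocycle with holonomies has finitely many quasi-multiplicative pieces (Proposition \ref{prop:qm}). For one-step cocycles this is the reduction to irreducible blocks of Feng and K\"aenm\"aki \cite{FK}; Bochi and Morris \cite{BoMo} have a related decomposition for products of norms. Our proof uses spans of holonomy paths, as in Bochi and Garibaldi \cite{BoGa} and Park \cite{Park}. In \cite{BoGa}, a strong bunching condition is used to produce subbundles invariant under both holonomies. We avoid it by working with two interlaced filtrations, one for each holonomy. Apart from this step, we use Perron's classical triangularization, a Moran construction as in \cite{Fe}, and a feedback argument in the spirit of \cite{BBD}.

Section \ref{sec:prel} fixes notation. Section \ref{sec:qm} constructs the functions $N_j$, and Section \ref{sec:upper} proves the upper bound. In Section \ref{sec:glue} we build the subsystems that give the lower bounds. Theorems A and B are proved in Section \ref{sec:AB}, and Theorem C in Section \ref{sec:C}. Section \ref{sec:ex} contains the examples.

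\section{Preliminaries}\label{sec:prel}

\subsection{Subshifts of finite type}
Let $\LL=\bigcup_{n\ge1}\LL_n$. We write $|I|$ for the length of a word, $x|_n=x_0\dots x_{n-1}$, and $[I]=\{x:x|_{|I|}=I\}$. The local stable and unstable sets are
\[
\Ws(x)=\{y:y_i=x_i\text{ for } i\ge0\},\qquad \Wu(x)=\{y:y_i=x_i\text{ for } i\le0\}.
\]
By transitivity, for every $y\in\Sigma$,
\begin{equation}\label{eq:dense}
\bigcup_{n\ge0}T^{-n}\Ws(y)\quad\text{and}\quad\bigcup_{n\ge0}T^{n}\Wu(y)\quad\text{are dense in }\Sigma .
\end{equation}

\subsection{Multilinear algebra}
All norms are Euclidean norms or the associated operator norms. For $g\in GL(d,\R)$ let $\Phi(g)=(\log\sigma_1(g),\dots,\log\sigma_d(g))$. Put $\omega_k(\va)=\alpha_1+\dots+\alpha_k$ and $\omega=\omega_1+\dots+\omega_{d-1}$. Let
\[
V=\textstyle\bigotimes_{k=1}^{d-1}\bigwedge^k\R^d,\qquad\rho(g)=\bigotimes_{k=1}^{d-1}g^{\wedge k},
\]
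with $V=\R$ if $d=1$. Then $\log\|g^{\wedge k}\|=\omega_k(\Phi(g))$ and $\log\|\rho(g)\|=\omega(\Phi(g))$.

For a word $I$, define $\Phi(I)\in\R^d$ by $\omega_k(\Phi(I))=\log\|\A^{\wedge k}(I)\|$ for $1\le k\le d$. Set $\Phi=0$ on the empty word. Then $\psi^q(I)=e^{\langle q,\Phi(I)\rangle}$, and each $\omega_k\circ\Phi$ is subadditive under concatenation.

\subsection{Holonomies}
\begin{defn}\label{def:hol}
The cocycle $\A$ \emph{has holonomies} if there are matrices $H^s_{y\leftarrow x}$ for $y\in\Ws(x)$ and $H^u_{y\leftarrow x}$ for $y\in\Wu(x)$, invertible and continuous in $(x,y)$, such that $H^*_{z\leftarrow y}H^*_{y\leftarrow x}=H^*_{z\leftarrow x}$ for $*=s,u$, and
\[
\A(y)H^s_{y\leftarrow x}=H^s_{Ty\leftarrow Tx}\A(x),\qquad
\A(T^{-1}y)H^u_{T^{-1}y\leftarrow T^{-1}x}=H^u_{y\leftarrow x}\A(T^{-1}x).
\]
\end{defn}

For locally constant and for fiber-bunched cocycles, the limits of $\A^n(y)^{-1}\A^n(x)$ as $n\to\pm\infty$ are holonomies \cite[Proposition 1.2]{BV}. Until Section \ref{sec:ex}, we assume that $\A$ has holonomies. By compactness, they and their inverses are uniformly bounded.

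Let $x,y\in[I]$ with $|I|=n$. Passing through the point of $\Wu(x)\cap\Ws(y)$, we get $\A^n(y)=G\A^n(x)G'$ with $G^{\pm1}$ and $G'^{\pm1}$ uniformly bounded. Hence there is $C_0$ such that, for all admissible words,
\begin{gather}
\|\Phi(I)-\Phi(\A^{|I|}(x))\|\le C_0\quad(x\in[I]),\label{eq:bd}\\
\|\Phi(I)\|\le C_0|I|,\qquad\|\Phi(J'JJ'')-\Phi(J)\|\le C_0(|J'|+|J''|),\label{eq:lip}\\
|\omega_d(\Phi(IJ)-\Phi(I)-\Phi(J))|\le C_0.\label{eq:det}
\end{gather}
In particular, $x\in E(\va)$ if and only if $\Phi(x|_n)/n\to\va$.

\subsection{Topological entropy}
For nonempty $Y\subset\Sigma$, Bowen's entropy $\htop(Y)$ is the infimum of those $s>0$ for which $Y$ has countable covers by cylinders $[I_i]$ with $\min|I_i|$ arbitrarily large and $\sum_ie^{-s|I_i|}$ arbitrarily small. By \cite[Theorem 1]{Bow}, $h_\mu(T)\le\htop(Y)$ whenever $\mu$ is invariant and $\mu(Y)=1$. Thus
\begin{equation}\label{eq:bowen}
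h_\mu(T)\le\htop(E(\vec\chi(\mu)))\qquad(\mu\in\Me).
\end{equation}

\begin{lem}\label{lem:lang}
Let $\mathcal K\subset\LL$ be infinite and closed under taking subwords. There is $\mu\in\Me$ such that all subwords of $\mu$-almost every point lie in $\mathcal K$, and
\[
h_\mu(T)\ge\liminf_{p\to\infty}\tfrac1p\log\#(\mathcal K\cap\LL_p).
\]
\end{lem}

\begin{proof}
The points all of whose subwords lie in $\mathcal K$ form a nonempty subshift $Y$. Let $y_m$ be the number of words of length $m$ occurring in $Y$. Given $m$, compactness provides $g$ such that the middle $m$ symbols of any word of $\mathcal K$ of length $m+2g$ occur in $Y$. So $\#(\mathcal K\cap\LL_{km+2g})\le(\#\LL_1)^{2g}y_m^k$ for all $k$. The lower limit is therefore at most $\inf_m\frac1m\log y_m=\htop(Y)$. Take an ergodic measure of maximal entropy on $Y$.
\end{proof}

\subsection{Products of matrices}
We use two known results. In both, $g_0,g_1,\dots$ are invertible real matrices of a fixed size with $\|g_i^{\pm1}\|\le M$, and $G_{s,t}=g_{t-1}\cdots g_s$.

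\begin{lem}[{\cite[Proposition 1.3]{Ru}}]\label{lem:ruelle}
If $\Phi(G_{0,n})/n$ converges, then for every $v\ne0$ the sequence $\frac1n\log\|G_{0,n}v\|$ converges to one of the coordinates of the limit.
\end{lem}

\begin{lem}[{\cite[Lemma 2.5]{BPS}}]\label{lem:bps}
Given $M,C,\gamma>0$ there is $\kappa>0$ with the following property. If $\sigma_2(G_{s,t})\le Ce^{-\gamma(t-s)}\sigma_1(G_{s,t})$ for all $s<t$, then $\|G_{s,u}\|\ge\kappa\|G_{t,u}\|\|G_{s,t}\|$ for all $s<t<u$.
\end{lem}

The cited lemma gives a uniform lower bound for the angle between the major axis of $G_{s,t}$ and the least expanded hyperplane of $G_{t,u}$, once $t-s$ and $u-t$ exceed a uniform constant. The sine of this angle is at most $\|G_{s,u}\|/(\|G_{t,u}\|\|G_{s,t}\|)$. If $t-s$ or $u-t$ is bounded, the inequality is trivial.

\section{Quasi-multiplicative subquotients}\label{sec:qm}

\begin{defn}\label{def:branch}
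A \emph{branch} is a function $N:\LL\to(0,\infty)$, extended by $1$ on the empty word, such that:
\begin{itemize}
\item[(i)] $N(IJ)\le N(I)N(J)$ whenever $IJ\in\LL$;
\item[(ii)] the \emph{defect} $\delta_N(I)=\omega(\Phi(I))-\log N(I)$ is nonnegative;
\item[(iii)] there are $c\in(0,1]$ and $R\in\mathbb N$ such that for all $I,J\in\LL$ there is a possibly empty word $K=K(I,J)$ with $|K|\le R$, $IKJ\in\LL$ and $N(IKJ)\ge cN(I)N(J)$.
\end{itemize}
A finite family of branches is \emph{complete} if, for every $\va$ and every $x\in E(\va)$, some member $N$ satisfies $\delta_N(x|_n)=o(n)$.
\end{defn}

We shall find a complete family with at most $d!$ members. Let $\B=\rho\circ\A$. This cocycle has holonomies $\rho(H^{s/u})$, which we denote by $\widehat H^{s/u}$. An \emph{$s$-bundle} is a continuous family of subspaces $F(x)\subset V$, of constant dimension, that is invariant under $\B$ and $\widehat H^s$. A \emph{$u$-bundle} is defined in the same way with $\widehat H^u$.

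A \emph{path} of length $k\ge1$ from $x$ to $y$ is a point $z\in\Wu(x)$ with $T^kz\in\Ws(y)$. Its matrix is
\[
B=\widehat H^s_{y\leftarrow T^kz}\,\B^k(z)\,\widehat H^u_{z\leftarrow x}.
\]
Let $\mathcal P(x,y)$ be the set of these matrices. If we keep the word $z_1\dots z_{k-1}$ fixed, the path and its matrix vary continuously with $(x,y)\in[x_0]\times[y_0]$. Clearly $\B(x)\in\mathcal P(x,Tx)$. For $y'\in\Ws(y)$ and $x'\in\Wu(x)$, Definition \ref{def:hol} gives
\begin{align}
\mathcal P(x,y')&=\widehat H^s_{y'\leftarrow y}\mathcal P(x,y),&\B(y)\mathcal P(x,y)&\subset\mathcal P(x,Ty),\label{eq:ps}\\
\mathcal P(x',y)&=\mathcal P(x,y)\widehat H^u_{x\leftarrow x'},&\mathcal P(Tx,y)\B(x)&\subset\mathcal P(x,y).\label{eq:pu}
\end{align}

\begin{lem}\label{lem:bundles}
Let $F$ be an $s$-bundle.
\begin{itemize}
\item[(a)] For any $x\in\Sigma$ and $v\in V$, the spaces $F^{x,v}(y)=F(y)+\operatorname{span}\mathcal P(x,y)v$ form an $s$-bundle.
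\item[(b)] The spaces $U_F(x)=\{v:\mathcal P(x,y)v\subset F(y)\text{ for all }y\}$ form a $u$-bundle contained in $F$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eq:ps}, the family is $\widehat H^s$-invariant and $\B(y)F^{x,v}(y)\subset F^{x,v}(Ty)$. Each fiber is spanned by values of local continuous sections, so $m(y)=\dim F^{x,v}(y)$ is lower semicontinuous. Given $y$ and $y'$, use \eqref{eq:dense} to choose $z$ close to $y'$ with $T^nz\in\Ws(y)$. Then
\[
m(y')\le m(z)\le m(T^nz)=m(y).
\]
So $m$ is constant, and continuity and $\B$-invariance follow.

(b) Since $\B(x)\in\mathcal P(x,Tx)$, we have $U_F\subset F$. By \eqref{eq:pu}, the family is $\widehat H^u$-invariant and $\B(x)U_F(x)\subset U_F(Tx)$. Its graph is closed, because path matrices vary continuously. So $m(x)=\dim U_F(x)$ is upper semicontinuous. Given $x$ and $x'$, choose $z$ close to $x'$ with $T^{-n}z\in\Wu(x)$. Then
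\[
m(x)=m(T^{-n}z)\le m(z)\le m(x').
\]
Again $m$ is constant, and continuity and $\B$-invariance follow.
\end{proof}

For $\B$-invariant bundles $F'\subsetneq F$ and $I\in\LL_n$, let
\[
N_{F/F'}(I)=\max\big\{\dist(\B^n(x)v,F'(T^nx)):x\in[I],\ v\in F(x),\ \|v\|=1\big\}.
\]
This is the largest norm over $[I]$ of the map induced on the quotient. It is therefore positive, and it satisfies (i) and (ii) of Definition \ref{def:branch}.

\begin{prop}\label{prop:qm}
There are $s$-bundles $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{j_0}=V$ such that each $N_j:=N_{F_j/F_{j-1}}$ is a branch.
\end{prop}

\begin{proof}
Suppose that $F_{j-1}\ne V$ has been defined, and put $U_{j-1}=U_{F_{j-1}}$. Among the bundles $F_{j-1}^{x,v}$ with $x\in\Sigma$ and $v\notin U_{j-1}(x)$, let $F_j$ be one of least dimension. Then $F_{j-1}\subsetneq F_j$ and $U_{j-1}\subsetneq U_j:=U_{F_j}$. If $v\in U_j(x)\setminus U_{j-1}(x)$, then $F_{j-1}^{x,v}\subset F_j$. So minimality gives
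\begin{equation}\label{eq:span}
F_{j-1}(y)+\operatorname{span}\mathcal P(x,y)v=F_j(y)\qquad\text{for all }y.
\end{equation}

\emph{Claim.} There are $c_1,R>0$ with the following property. Let $x,y\in\Sigma$, let $v\in U_j(x)$, and let $\xi\in V^*$ vanish on $F_{j-1}(y)$. Then some path from $x$ to $y$ of length at most $R$ has a matrix $B$ with
\begin{equation}\label{eq:claim}
|\xi(Bv)|\ge c_1\dist(v,U_{j-1}(x))\,\big\|\xi|_{F_j(y)}\big\| .
\end{equation}

Indeed, $\xi(Bv)$ depends only on $v$ modulo $U_{j-1}(x)$ and on $\xi|_{F_j(y)}$. So we may assume that $v$ is a unit vector orthogonal to $U_{j-1}(x)$, and that $\xi$ is the inner product with a unit vector of $F_j(y)\cap F_{j-1}(y)^\perp$. Such quadruples $(x,v,y,\xi)$ form a compact set. By \eqref{eq:span}, each of them admits a path with $\xi(Bv)\neq0$. The same middle word keeps $|\xi(Bv)|$ bounded away from zero on a neighborhood. A finite subcover proves the claim.

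Put $N'=N_{U_j/U_{j-1}}$, and let $I\in\LL_n$ and $J\in\LL_m$. Choose $x\in[I]$ and a unit vector $v\in U_j(x)$ that realize $N'(I)$. Then
\[
\dist(\B^{n-1}(x)v,U_{j-1}(T^{n-1}x))\ge N'(I)/\max\|\B\|.
\]
Choose also $y\in[J]$ and a unit functional $\xi$ vanishing on $F_{j-1}(T^my)$, such that $\xi\circ\B^m(y)$ has norm $N_j(J)$ on $F_j(y)$.

Apply the claim to the vector $\B^{n-1}(x)v$ at $T^{n-1}x$ and the functional $\xi\circ\B^m(y)$ at $y$. Let $z$ be the resulting path, $k$ its length and $B$ its matrix. The point $w=T^{-(n-1)}z$ lies in $[IKJ]$, where $K=z_1\dots z_{k-1}$. With $p=|IKJ|$ we have
\[
\B^p(w)=\widehat H^s_{T^pw\leftarrow T^my}\,\B^m(y)\,B\,\B^{n-1}(x)\,\widehat H^u_{x\leftarrow w}.
\]
The vector $\widehat H^u_{w\leftarrow x}v$ lies in $U_j(w)\subset F_j(w)$. The functional $\xi\circ\widehat H^s_{T^my\leftarrow T^pw}$ vanishes on $F_{j-1}(T^pw)\supset U_{j-1}(T^pw)$. Both have uniformly bounded norm. Testing $\B^p(w)$ on this pair and using \eqref{eq:claim}, we bound both quotient norms at once:
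\begin{equation}\label{eq:both}
\min\{N_j(IKJ),\,N'(IKJ)\}\ge c_2\,N'(I)\,N_j(J),
\end{equation}
where $c_2>0$ does not depend on $I$ and $J$.

First take for $I$ a fixed symbol. Since $N'(IKJ)\le N'(IK)N'(J)$ and $|IK|\le R$, we get $N'(J)\ge c_3N_j(J)$ for all $J$, with $c_3>0$. Now \eqref{eq:both} gives $N_j(IKJ)\ge c_2c_3N_j(I)N_j(J)$ for all $I$ and $J$.
\end{proof}

\begin{prop}\label{prop:complete}
Some subfamily of $N_1,\dots,N_{j_0}$ with at most $d!$ members is complete.
\end{prop}

\begin{proof}
The space $V$ has an orthonormal basis of vectors $e_{X_1}\otimes\dots\otimes e_{X_{d-1}}$, where $X_k\subset\{1,\dots,d\}$ has $k$ elements and $e_X=\bigwedge_{l\in X}e_l$. Exactly $d!$ of these vectors are \emph{nested}, meaning that $X_1\subset\dots\subset X_{d-1}$. Order the basis so that $\sum_k\sum_{l\in X_k}l$ is nondecreasing, and let $V_i$ be the span of the first $i$ vectors. If $g$ is upper triangular, then $\rho(g)$ preserves each $V_i$. It acts on $V_i/V_{i-1}$ by the scalar $\lambda_i(g)=\prod_k\prod_{l\in X_k}g_{ll}$, where the $X_k$ are the sets of the $i$-th vector.

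\emph{Step 1: a compact set of frames.} For $(y,O)\in\Sigma\times O(d)$ let
\[
m_{ij}(y,O)=\dim\big(\rho(O)V_i\cap F_j(y)\big).
\]
These functions are upper semicontinuous. Choose $(y_*,O_*)$ that maximizes $\sum_{i,j}m_{ij}$, and write $m^*_{ij}=m_{ij}(y_*,O_*)$. By maximality,
\[
Z:=\{m_{ij}=m^*_{ij}\text{ for all }i,j\}=\{m_{ij}\ge m^*_{ij}\text{ for all }i,j\}.
\]
So $Z$ is compact.

Suppose that $\rho(g)F_j(y)=F_j(y')$ for all $j$, and that $gO=O'\Gamma$ with $O'$ orthogonal and $\Gamma$ upper triangular. Then $(y,O)\in Z$ implies $(y',O')\in Z$. This applies when $g$ is a stable holonomy or a forward or backward iterate of $\A$. By \eqref{eq:dense}, the projection of $Z$ to $\Sigma$ is dense. Hence it is all of $\Sigma$.

For each $i\ge1$, let $\tau(i)$ be the least $j$ with $m^*_{ij}>m^*_{i-1,j}$. We show that the branches $N_{\tau(i)}$, with $i$ nested, form a complete family.

\emph{Step 2: comparison with diagonal entries.} Let $x\in\Sigma$, and choose $O_0$ with $(x,O_0)\in Z$. Write $\A^n(x)O_0=O_n\Gamma_n$, with $O_n$ orthogonal and $\Gamma_n$ upper triangular with positive diagonal. Then $(T^nx,O_n)\in Z$.

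Fix $i$ and put $j=\tau(i)$. Over $Z$, the spaces $\rho(O)V_i\cap F_{j-1}(y)$ have constant dimension, so they vary continuously. By the choice of $j$, they lie in $\rho(O)V_{i-1}$. Compactness gives $c>0$ such that, for $(y,O)\in Z$ and $w\in\rho(O)V_i$,
\[
\dist(w,F_{j-1}(y))\ge c\dist\big(w,\rho(O)V_i\cap F_{j-1}(y)\big)\ge c\dist(w,\rho(O)V_{i-1}).
\]
Again by the choice of $j$, there is a unit vector $v\in\rho(O_0)V_i\cap F_j(x)$ outside $\rho(O_0)V_{i-1}$. Taking $w=\B^n(x)v$, we get
\begin{equation}\label{eq:diag}
N_{\tau(i)}(x|_n)\ge c\,\dist(v,\rho(O_0)V_{i-1})\,\lambda_i(\Gamma_n)\qquad\text{for all }n.
\end{equation}

\emph{Step 3: points of a level set.} Suppose now that $x\in E(\va)$. The matrices $\Gamma_{n+1}\Gamma_n^{-1}$ and their inverses are uniformly bounded, and $\Gamma_n$ has the singular values of $\A^n(x)$. Apply Lemma \ref{lem:ruelle} to $\Gamma_n^{\wedge k}$ and $e_1\wedge\dots\wedge e_k$, for each $k$. It shows that the limits $a_l=\lim\frac1n\log(\Gamma_n)_{ll}$ exist. Let
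\[
\Lambda=\max_i\lim_{n\to\infty}\tfrac1n\log\lambda_i(\Gamma_n).
\]
This maximum is attained at a nested $i$: list the $a_l$ in nonincreasing order, and let $X_k$ consist of the first $k$ indices.

The matrix $\rho(\Gamma_n)$ is a product of $n$ bounded upper triangular matrices. Each of its entries is thus a sum of polynomially many terms. Each term is a product of fewer than $\dim V$ off-diagonal entries and at most $\dim V$ factors $\lambda_{i'}(\Gamma_t)/\lambda_{i'}(\Gamma_s)$, where the intervals $[s,t)$ partition the remaining times. Such a factor is at most $e^{(t-s)\Lambda+o(n)}$, uniformly for $s\le t\le n$. Hence
\[
\omega(\va)=\lim\tfrac1n\log\|\rho(\Gamma_n)\|\le\Lambda .
\]
For the nested $i$ above, \eqref{eq:diag} gives $\log N_{\tau(i)}(x|_n)\ge n\omega(\va)-o(n)$. Since $\omega(\Phi(x|_n))=n\omega(\va)+o(n)$, the defect is $o(n)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

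For a branch $N$, define
\begin{gather*}
\W_N(n,\va,\eps)=\{I\in\LL_n:\ \|\Phi(I)-n\va\|\le\eps n,\ \delta_N(I)\le\eps n\},\\
S_N(\va)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\#\W_N(n,\va,\eps).
\end{gather*}
The function $S_N$ takes values in $\{-\infty\}\cup[0,\htop(\Sigma)]$. It is upper semicontinuous, because $\W_N(n,\vb,\eps/2)\subset\W_N(n,\va,\eps)$ when $\|\vb-\va\|\le\eps/2$. Together with \eqref{eq:lip}, this shows that $\Delta_N=\{S_N\ge0\}$ is compact.

\begin{thm}\label{thm:upper}
If $\mathcal N$ is a complete family, then $\htop(E(\va))\le\max_{N\in\mathcal N}S_N(\va)$ for every $\va\in\R^d$.
\end{thm}

\begin{proof}
We may assume that $E(\va)\ne\emptyset$. By completeness, for every $\eps>0$ and every $n_0$, this set is covered by the cylinders $[I]$ with $I\in\W_N(n,\va,\eps)$, $n\ge n_0$ and $N\in\mathcal N$. In particular the maximum is nonnegative.

Let $s>s'>\max_NS_N(\va)$. For small $\eps$ and large $n$, each of these sets of words has at most $e^{s'n}$ elements. The cover then satisfies
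\[
\sum e^{-s|I|}\le\#\mathcal N\sum_{n\ge n_0}e^{-(s-s')n},
\]
which tends to $0$ as $n_0\to\infty$.
\end{proof}

\section{Glued subsystems}\label{sec:glue}

In this section we fix a branch $N$, with its constants $c,R$ and connecting words $K(I,J)$. We drop the subscript $N$.

Given words $I_1,I_2,\dots\in\LL$, let $Z_0$ and $K_1$ be empty. Define recursively $K_s=K(Z_{s-1},I_s)$ for $s\ge2$, and $Z_s=Z_{s-1}K_sI_s$ for $s\ge1$. We call $I_1K_2I_2K_3I_3\cdots$ the \emph{glued sequence}, and $K_sI_s$ its $s$-th \emph{block}. The connecting words are chosen with regard to $N$ alone. The next lemma shows that they control all singular values.

\begin{lem}\label{lem:glue}
There is $C_1$ such that every subword $J$ of a glued sequence that begins in block $l$ and ends in block $m$ satisfies
\[
\Big\|\Phi(J)-\sum_{s=l}^m\Phi(I_s)\Big\|+\delta(J)\le C_1\Big(|I_l|+|I_m|+\sum_{s=l}^m(\delta(I_s)+1)\Big).
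\]
\end{lem}

\begin{proof}
Let $W=K_lI_l\cdots K_mI_m$ and $b=m-l+1$. By (i) and (iii) of Definition \ref{def:branch},
\[
N(Z_{l-1})N(W)\ge N(Z_m)\ge c^b\,N(Z_{l-1})\prod_{s=l}^mN(I_s).
\]
So $N(W)\ge c^b\prod_sN(I_s)$. Let $C\ge0$ bound all $\omega_k(\Phi(K))$ with $|K|\le R$. By subadditivity, the numbers
\[
\theta_k=\sum_{s=l}^m\omega_k(\Phi(I_s))+Cb-\omega_k(\Phi(W))
\]
are nonnegative. Moreover,
\[
\sum_{k<d}\theta_k+\delta(W)=\sum_{s=l}^m\omega(\Phi(I_s))+(d-1)Cb-\log N(W)\le\sum_{s=l}^m\delta(I_s)+O(b).
\]
Every term on the left is nonnegative, so each of them obeys this bound. Also $\theta_d=O(b)$ by \eqref{eq:det}. This proves the lemma for $W$.

Finally, $W=J'JJ''$ with $|J'|+|J''|\le|I_l|+|I_m|+2R$. We conclude by \eqref{eq:lip} and the inequality
\[
\log N(J)\ge\log N(W)-\omega(\Phi(J'))-\omega(\Phi(J'')).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:glue}
There is $C_2\ge1$ with the following property. Let $0<\eps\le1$, $n\ge1/\eps$, and $I_s\in\W(n,\vb_s,\eps)$ for all $s$. If $J$ is as in Lemma \ref{lem:glue} and $\vb$ is the mean of $\vb_l,\dots,\vb_m$, then
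\[
\|\Phi(J)-|J|\vb\|+\delta(J)\le C_2(\eps|J|+n).
\]
\end{cor}

\begin{proof}
Use Lemma \ref{lem:glue} together with $\|\vb_s\|\le C_0+1$, $(b-2)n\le|J|\le b(n+R)$ and $b\le\eps bn$, where $b=m-l+1$.
\end{proof}

Gluing also loses little entropy. Suppose that the lengths $n_s=|I_s|$ are prescribed, and let $p\ge\sum_{s\le m}(n_s+R)$. The prefix of length $p$ and the numbers $|K_2|,\dots,|K_m|$ determine $I_1,\dots,I_m$. Hence
\begin{equation}\label{eq:mult}
\text{a prefix of length $p$ comes from at most $(R+1)^m$ tuples $(I_1,\dots,I_m)$.}
\end{equation}
In particular, let all $n_s=n$. Suppose that, whatever the earlier words are, there are at least $e^{nh_s}$ choices for $I_s$, where the averages of the $h_s$ tend to $h$. Then
\begin{equation}\label{eq:count}
\liminf_{p\to\infty}\frac1p\log\#\{\text{prefixes of length }p\}\ge\frac{nh-\log(R+1)}{n+R}.
\end{equation}

\begin{prop}\label{prop:sub}
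Let $h<S(\va)$ and $0<\eps\le1$. Then:
\begin{itemize}
\item[(a)] $\#\W(p,\va,\eps)\ge e^{ph}$ for all large $p$;
\item[(b)] there is $\mu\in\Me$ with $h_\mu(T)>h$ and $\|\vec\chi(\mu)-\va\|\le\eps$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $h<h'<S(\va)$ and put $\eps'=\eps/(2C_2)$. Choose $n\ge1/\eps'$ such that $\#\W(n,\va,\eps')\ge e^{nh'}$ and $(nh'-\log(R+1))/(n+R)>h$. Glue words of $\W(n,\va,\eps')$ in all possible ways. By Corollary \ref{cor:glue}, every subword $J$ obtained satisfies
\[
\|\Phi(J)-|J|\va\|+\delta(J)\le\tfrac\eps2|J|+C_2n .
\]
Now (a) follows from \eqref{eq:count}. For (b), apply Lemma \ref{lem:lang} to the set of these subwords.
\end{proof}

\begin{prop}\label{prop:concave}
The function $S$ is concave.
\end{prop}

\begin{proof}
Let $h<S(\va)$, $h'<S(\vb)$ and $0<\eps\le1$. For large $n$, glue words taken alternately from $\W(n,\va,\eps)$ and $\W(n,\vb,\eps)$. By Proposition \ref{prop:sub}(a), these sets have at least $e^{nh}$ and $e^{nh'}$ elements. By Corollary \ref{cor:glue}, the prefixes of large length $p$ lie in $\W(p,\frac12(\va+\vb),2C_2\eps)$. Apply \eqref{eq:count}, then let $n\to\infty$ and $\eps\to0$. This gives $S(\frac12(\va+\vb))\ge\frac12(h+h')$. So $S$ is midpoint concave. Being upper semicontinuous, it is concave.
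\end{proof}

\begin{thm}\label{thm:lower}
For every $\va\in\R^d$ we have $\htop(E(\va))\ge S(\va)$.
\end{thm}

\begin{proof}
Let $h<S(\va)$. By Proposition \ref{prop:sub}(a), there are $n_0$ and $\eps_s\to0$ such that, with $n_s=n_0+s$, each set $\W_s=\W(n_s,\va,\eps_s)$ has at least $e^{n_sh}$ elements. Choose $I_s\in\W_s$ independently and uniformly. Extend the glued sequence to a point $x\in\Sigma$ by a past that depends only on its first symbol. Let $\nu$ be the law of $x$.

The word $x|_p$ meets $O(\sqrt p)$ blocks, each of length $O(\sqrt p)$. So Lemma \ref{lem:glue} gives $\Phi(x|_p)=p\va+o(p)$, that is, $x\in E(\va)$. In particular $E(\va)\neq\emptyset$.

Let $m$ be maximal with $\sum_{s\le m}(n_s+R)\le p$. By \eqref{eq:mult}, every $J\in\LL_p$ satisfies
\[
\nu([J])\le(R+1)^m\prod_{s\le m}e^{-n_sh}=e^{-hp+O(\sqrt p)}.
\]
Hence, for $h''<h$, any cover of $E(\va)$ by sufficiently long cylinders satisfies $\sum e^{-h''|J|}\ge\sum\nu([J])\ge1$. Thus $\htop(E(\va))\ge h$.
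\end{proof}

\section{The proofs of Theorems A and B}\label{sec:AB}

For a branch $N$, define as in \eqref{eq:Pj}
\[
P_N(q)=\inf_{t\ge0}\limsup_{n\to\infty}\frac1n\log\sum_{I\in\LL_n}e^{\langle q,\Phi(I)\rangle-t\delta_N(I)}.
\]

\begin{lem}\label{lem:legendre}
If $\Delta_N\ne\emptyset$, then $P_N$ is finite and convex, and for every $\va\in\R^d$
\[
S_N(\va)=\inf_{q\in\R^d}\{P_N(q)-\langle q,\va\rangle\}.
\]
\end{lem}

\begin{proof}
The function $S_N$ is concave and upper semicontinuous, and $\Delta_N$ is compact. By Fenchel duality, it suffices to prove that
\[
P_N(q)=\sup_{\va}\{S_N(\va)+\langle q,\va\rangle\}.
\]
For the inequality $\ge$, fix $t$, restrict the sum to $\W_N(n,\va,\eps)$, and let $\eps\to0$.

Conversely, let $a$ exceed the supremum. For each $\va$ with $\|\va\|\le C_0$, choose $\eps(\va)>0$ such that $\W_N(n,\va,\eps(\va))$ contributes at most $e^{an}$ to the sum, for all large $n$ and all $t\ge0$. Finitely many of the open balls $B(\va,\eps(\va))$ cover the closed ball of radius $C_0$. Let $\eps_0$ be their least radius. The words with $\delta_N(I)\le\eps_0n$ then contribute $O(e^{an})$. The others contribute at most $\#\LL_n\,e^{n(C_0\|q\|-t\eps_0)}$, which is less than $e^{an}$ for large $t$. So $P_N(q)\le a$.
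\end{proof}

\begin{proof}[Proof of Theorem A]
Take the complete family of Proposition \ref{prop:complete}. Discard the branches with $\Delta_N=\emptyset$, and relabel the others $N_1,\dots,N_r$. Put $P_j=P_{N_j}$ and $S_*=\max_jS_{N_j}$. Theorems \ref{thm:upper} and \ref{thm:lower} give
\[
\htop(E(\va))=S_*(\va)\qquad\text{for all }\va\in\R^d .
\]
Lemma \ref{lem:legendre} turns this into the first formula. In particular $\vec L=\bigcup_j\Delta_{N_j}$, and these sets are compact and convex.

The limit in the second formula is at least $S_*(\va)$, by Proposition \ref{prop:sub}(b). By \eqref{eq:bowen}, $h_\mu(T)\le S_*(\vec\chi(\mu))$ for every $\mu\in\Me$. Since $S_*$ is upper semicontinuous, the limit is also at most $S_*(\va)$.

The optimality of $d!$ is shown in Example \ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By hypothesis, $N(I)=\prod_{k<d}\|\A^{\wedge k}(I)\|$ is a branch. Its defect vanishes, so $\{N\}$ is complete and $P_N(q)=P(\log\psi^q(\A))$. The proof of Theorem A applies to this family.
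\end{proof}

\section{The proof of Theorem C}\label{sec:C}

Fix a complete family. Let $\Omega$ be the set of $\va\in\vec L$ such that every $\Delta_N$ containing $\va$ is a neighborhood of $\va$ in $\vec L$ and has $\va$ in its relative interior. This set is relatively open.

It is also dense. The boundaries in $\vec L$ of the closed sets $\Delta_N$ are nowhere dense. Near a point outside these boundaries, each $\Delta_N$ containing that point coincides with $\vec L$. These convex sets therefore have the same relative interior near that point, and the relative interior of a convex set is dense in it. If the family has one member, $\Omega$ is the relative interior of $\vec L$.

\begin{proof}[Proof of Theorem C]
Let $\va\in\Omega$ and $h<h'<\htop(E(\va))$. By \eqref{eq:bowen}, it suffices to find $\mu\in\Me$ with $\vec\chi(\mu)=\va$ and $h_\mu(T)>h$. Choose a branch with $S(\va)=\htop(E(\va))$, and use the notation of Section \ref{sec:glue}. Let $\Pi$ be the linear space parallel to the affine hull of $\Delta$. If $\Pi=0$, then $\va$ is isolated in $\vec L$, and Proposition \ref{prop:sub}(b) gives $\mu$. Otherwise, let $u_1,\dots,u_b$ be an orthonormal basis of $\Pi$.

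\emph{Step 1: an almost additive error.} Let $\Theta=\{k<d:\alpha_k>\alpha_{k+1}\}$. If $k<d$ is not in $\Theta$, then $\beta_k-\beta_{k+1}$ is nonnegative on $\Delta$ and vanishes at the relative interior point $\va$. So it vanishes on $\Delta$, and on $\Pi$. Hence the forms $\omega_k$, $k\in\Theta\cup\{d\}$, separate the points of $\Pi$. There is therefore a linear projection $\ell:\R^d\to\Pi$ that factors through these forms. Put
\[
D(J)=\ell(\Phi(J)-|J|\va).
\]

The concave function $S$ is continuous on the relative interior of $\Delta$. So we can choose $\eta>0$ such that:
\begin{itemize}
\item $S(\va\pm\eta u_i)>h'$ for all $i$;
\item $\alpha_k-\alpha_{k+1}>5\eta$ for all $k\in\Theta$;
\item every point of $\vec L$ at distance at most $2\eta$ from $\va$ lies in $\Delta$.
\end{itemize}
Let $\theta=\eta/(2\sqrt b)$. Take $\eps\in(0,1]$ with $C_2\eps\le\eta$ and $\|\ell\|C_2\eps\le\theta/2$. By Proposition \ref{prop:sub}(a), there is $n\ge1/\eps$ such that the $2b$ sets $\W(n,\va\pm\eta u_i,\eps)$ each have at least $e^{nh'}$ elements, and $(nh'-\log(R+1))/(n+R)>h$.

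By Corollary \ref{cor:glue}, every subword $J$ of any sequence glued from these sets satisfies
\begin{equation}\label{eq:near}
\|\Phi(J)-|J|\va\|\le2\eta|J|+C_2n.
\end{equation}
We have $(\sigma_2/\sigma_1)(g^{\wedge k})=(\sigma_{k+1}/\sigma_k)(g)$. So, by \eqref{eq:near} and \eqref{eq:bd}, Lemma \ref{lem:bps} applies to $\A^{\wedge k}$ along these sequences for $k\in\Theta$, with $\gamma=\eta$ and uniform constants. Together with \eqref{eq:det}, this gives $C_3$ such that
\begin{equation}\label{eq:aa}
\|D(JJ')-D(J)-D(J')\|\le C_3
\end{equation}
for every subword $JJ'$ of every such sequence.

\emph{Step 2: keeping the error bounded.} Choose $M\in\mathbb N$ with $\|\ell\|C_2n+C_3\le\theta Mn/2$. We glue in stages of $M$ blocks. After $t$ stages, let $D_t=D(Z_{tM})$, and pick $u\in\{\pm u_i\}$ with $\langle D_t,u\rangle\le-\|D_t\|/\sqrt b$. The next $M$ words are chosen freely in $\W(n,\va+\eta u,\eps)$.

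Let $p\in[Mn,M(n+R)]$ be the length of the new stage. Corollary \ref{cor:glue} and \eqref{eq:aa} give $\|D_{t+1}-D_t-p\eta u\|\le\theta p$. Hence $\|D_{t+1}-D_t\|\le2\eta p$ and
\[
\|D_{t+1}\|^2\le\|D_t\|^2-2\theta p\|D_t\|+4\eta^2p^2 .
\]
So the increments are bounded, and $\|D_{t+1}\|\le\|D_t\|$ whenever $\|D_t\|\ge2\eta^2M(n+R)/\theta$. Thus $D_t$ is bounded, uniformly in $t$ and in all choices. By \eqref{eq:lip}, $D$ is bounded on all prefixes of the resulting sequences. By \eqref{eq:aa}, it is bounded on all their subwords.

\emph{Step 3: the measure.} Apply Lemma \ref{lem:lang} to the set of these subwords. By \eqref{eq:count}, we get $\mu\in\Me$ with $h_\mu(T)>h$. By \eqref{eq:near}, $\vec\chi(\mu)$ is a point of $\vec L$ at distance at most $2\eta$ from $\va$. So $\vec\chi(\mu)-\va\in\Pi$. Since $D$ is bounded, $\ell(\vec\chi(\mu)-\va)=0$. Therefore $\vec\chi(\mu)=\va$.
\end{proof}

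\section{Examples and the proof of Theorem D}\label{sec:ex}

\begin{ex}\label{ex:sharp}
Fix $\vb=(\beta_1,\dots,\beta_d)$ with $\beta_1>\dots>\beta_d$, and let $\mathbf 1=(1,\dots,1)$. Take the full shift whose symbols are the permutations $\pi$ of the coordinates. Choose distinct real numbers $c_\pi$, and consider the one-step cocycle generated by
\[
A_\pi=\exp\diag(\pi\vb+c_\pi\mathbf 1).
\]
The fixed points show that $\vb+c_\pi\mathbf 1\in\vec L$ for all $\pi$.

Conversely, let $x\in E(\vb+c\mathbf 1)$, and let $(p_\pi)$ be a limit point of the symbol frequencies of $x$. Then $\sum p_\pi(\pi\vb+c_\pi\mathbf 1)$ is a permutation of $\vb+c\mathbf 1$. Summing the coordinates gives $c=\sum p_\pi c_\pi$. So $\sum p_\pi\pi\vb$ is a permutation of $\vb$. By strict convexity of the Euclidean ball, some $p_\pi$ equals $1$.

Thus $\vec L$ meets the line $\vb+\R\mathbf 1$ in exactly $d!$ points, and it is not a union of fewer than $d!$ convex sets. Each Legendre transform in Theorem A is finite on a convex set, so $r\ge d!$ for this cocycle.
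\end{ex}

\begin{ex}\label{ex:exact}
On $\{0,1\}^{\mathbb Z}$, let $\A(x)=\diag(e^{2+|x_0-x_1|},e^{x_0})$. A point with future $0\,1\,0^2\,1^2\,0^3\,1^3\cdots$ lies in $E((2,\frac12))$. The only ergodic measures with top exponent $2$ are carried by the two fixed points, and their second exponents are $0$ and $1$. So one cannot take $\Omega=\vec L$ in Theorem C.
\end{ex}

The last construction relies on the fact that, without bunching, a long hyperbolic stretch magnifies exponentially small corrections. The same mechanism drives the examples of Bocker and Viana \cite{BoVi} and of Velozo \cite{Ve}.

\begin{proof}[Proof of Theorem D]
Write $Q=\{\gamma_n:n\ge1\}$, allowing repetitions. We first work on $\{0,1\}^{\mathbb Z}$. For $n\ge1$ and $m\in\{0,1,\dots,\infty\}$ put
\[
f(n,m)=e^{-n}\big(\cosh(\gamma_nn)-\sinh(\gamma_nn)\tanh(\gamma_nnm/2)\big),\qquad f(\infty,m)=0 .
\]
Then $0\le f(n,m)\le e^{-n/2}$.

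A \emph{gap} is the interval between two successive occurrences of the symbol $1$. Suppose that $x_0=1$. Let $n^+$ and $n^-$ be the distances from $0$ to the next and the previous $1$; they may be infinite. If $n^+=n^-$, let $m^\pm=0$. Otherwise, let $m^\pm$ be the number of consecutive gaps of length $n^\pm$ that start from $0$ on the corresponding side. Put $t^\pm(x)=f(n^\pm,m^\pm)$. With $G=\diag(e,e^{-1})$, define
\[
\A(x)=G\quad\text{if }x_0=0,\qquad
\A(x)=G\begin{pmatrix}t^+(x)+t^-(x)&-1\\1&0\end{pmatrix}\quad\text{if }x_0=1 .
\]

\emph{H\"older continuity.} Suppose that $x_0=1$ and $x_i=y_i$ for $|i|\le k$. If $n^+(x)>k$, then $t^+(x)$ and $t^+(y)$ both lie in $[0,e^{-k/2}]$. Now let $n^+(x)=n\le k$. Then $n^+(y)=n$, and $n^-(x)=n$ if and only if $n^-(y)=n$. So either $m^+(x)=m^+(y)$, or both are at least $\lfloor k/n\rfloor\ge k/(2n)$. Since $1-\tanh s\le2e^{-2s}$, in all cases
\[
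|t^+(x)-t^+(y)|\le2e^{-k/8}.
\]
The same holds for $t^-$. Hence $\A$ is H\"older.

\emph{The exponents.} There are three kinds of points $x$.

If $x_i=0$ for all large $i$, then $x\in E((1,-1))$.

If the gaps of $x$ eventually all have length $n$, then the product over each late gap is
\[
G^n\begin{pmatrix}2f(n,0)&-1\\1&0\end{pmatrix}
=\begin{pmatrix}2\cosh(\gamma_nn)&-e^n\\e^{-n}&0\end{pmatrix}.
\]
Its eigenvalues are $e^{\pm\gamma_nn}$, so $x\in E((\gamma_n,-\gamma_n))$.

In the remaining case there are infinitely many \emph{break times} $s>0$, at which $x_s=1$ and the two adjacent gaps have different lengths. Consecutive break times $s<s'$ enclose $m$ gaps of a common length $n$, and $t^+(T^sx)=t^-(T^{s'}x)=f(n,m)$. Let
\[
a_i=\frac{\cosh(\gamma_nn(i-m/2))}{\cosh(\gamma_nnm/2)}\qquad(0\le i\le m).
\]
Then
\[
a_0=a_m=1,\qquad a_1=a_{m-1}=e^nf(n,m),\qquad a_{i+1}+a_{i-1}=2\cosh(\gamma_nn)\,a_i .
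\]
The product over the first gap sends $(1,t^-(T^sx))$ to $(a_1,e^{-n}a_0)$. The product over each later gap sends $(a_i,e^{-n}a_{i-1})$ to $(a_{i+1},e^{-n}a_i)$. Therefore
\[
\A^{s'-s}(T^sx)\,\big(1,t^-(T^sx)\big)=\big(1,t^-(T^{s'}x)\big).
\]
So some $v\neq0$ satisfies $1\le\|\A^s(x)v\|\le2$ at all break times. By Lemma \ref{lem:ruelle}, $x$ lies in no level set other than $E((0,0))$. Periodic points with two different gap lengths are of this kind, so $(0,0)\in\vec L$. This identifies $\vec L$.

\emph{Entropy.} Multiply the base by a second copy of $\{0,1\}^{\mathbb Z}$, on which $\A$ does not depend. This does not change $\vec L$. Take the measure on the periodic orbit $(10^{n-1})^\infty$ times the uniform Bernoulli measure. This product is ergodic, has entropy $\log2$, and has Lyapunov vector $(\gamma_n,-\gamma_n)$.

Finally, let $Q$ be dense in $[\frac14,\frac12]$. Then $\vec L$ is countably infinite, so it is not a finite union of convex sets, and the first formula of Theorem A fails. If $\gamma\in[\frac14,\frac12]\setminus Q$, then $E((\gamma,-\gamma))$ is empty, while the limit in the second formula is at least $\log2$.
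\end{proof}

\begin{thebibliography}{99}
\bibitem{BJKR} B. B\'ar\'any, T. Jordan, A. K\"aenm\"aki and M. Rams, \emph{Birkhoff and Lyapunov spectra on planar self-affine sets}, Int. Math. Res. Not. (2021).
\bibitem{BM} B. B\'ar\'any and R. Mohammadpour, \emph{Hausdorff spectrum of Lyapunov exponents for higher-dimensional self-affine systems}, arXiv:2609.19309.
\bibitem{BG} L. Barreira and K. Gelfert, \emph{Multifractal analysis for Lyapunov exponents on nonconformal repellers}, Comm. Math. Phys. 267 (2006).
\bibitem{BBD} J. Bochi, C. Bonatti and L. J. D\'iaz, \emph{Robust criterion for the existence of nonhyperbolic ergodic measures}, Comm. Math. Phys. 344 (2016).
\bibitem{BoGa} J. Bochi and E. Garibaldi, \emph{Extremal norms for fiber-bunched cocycles}, J. \'Ec. polytech. Math. 6 (2019).
\bibitem{BoMo} J. Bochi and I. D. Morris, \emph{Equilibrium states of generalised singular value potentials and applications to affine iterated function systems}, Geom. Funct. Anal. 28 (2018).
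\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).
\bibitem{BoVi} C. Bocker-Neto and M. Viana, \emph{Continuity of Lyapunov exponents for random two-dimensional matrices}, Ergodic Theory Dynam. Systems 37 (2017).
\bibitem{BV} C. Bonatti and M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem{Bow} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. 184 (1973).
\bibitem{BS} E. Breuillard and C. Sert, \emph{The joint spectrum}, J. Lond. Math. Soc. 103 (2021).
\bibitem{DGR} L. J. D\'iaz, K. Gelfert and M. Rams, \emph{Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles}, Comm. Math. Phys. 367 (2019).
\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. Lond. Math. Soc. 64 (2001).
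\bibitem{Fe} D.-J. Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. 170 (2009).
\bibitem{FH} D.-J. Feng and W. Huang, \emph{Lyapunov spectrum of asymptotically sub-additive potentials}, Comm. Math. Phys. 297 (2010).
\bibitem{FK} D.-J. Feng and A. K\"aenm\"aki, \emph{Equilibrium states of the pressure function for products of matrices}, Discrete Contin. Dyn. Syst. 30 (2011).
\bibitem{M1} R. Mohammadpour, \emph{Entropy spectrum of Lyapunov exponents for typical cocycles}, arXiv:2210.11574.
\bibitem{M2} R. Mohammadpour, \emph{Restricted variational principle for Lyapunov exponents of typical one-step cocycles}, arXiv:2301.01721.
\bibitem{MV} R. Mohammadpour and P. Varandas, \emph{Multifractal formalism of Lyapunov exponents for fiber-bunched linear cocycles}, arXiv:2503.17045.
\bibitem{Park} K. Park, \emph{Quasi-multiplicativity of typical cocycles}, Comm. Math. Phys. 376 (2020).
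\bibitem{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979).
\bibitem{Ve} R. Velozo, \emph{Characterization of uniform hyperbolicity for fiber-bunched cocycles}, arXiv:1807.11335.
\end{thebibliography}
\end{document}
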